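\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Nonlinear light scattering from dense molecular samples
to all orders in the radiation field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gated emission of $N$ molecules prepared in a non-stationary state, for
instance by an impulsive X-ray Raman process, is obtained without expanding in
the collective coupling to the emitted field. Reabsorption, amplification and
retardation are included. The coherent signal is the Larmor radiation of the
Maxwell--Bloch polarization. The incoherent signal is a sum of Larmor signals of
dressed transition amplitudes, which are fixed by single-molecule correlation
functions. For a band-limited field and any fixed number of collective Rabi
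periods, we prove that the amplitude error lies below the scale of the
incoherent emission by a factor of order $(M/N)^{1/2}$, where $M/N$ is the
number of field modes per molecule. The constant is independent of $N$, of the
size and shape of the sample, and of the level scheme. This rate is optimal, and
the condition $M\ll N$ cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

An attosecond X-ray pulse can leave a molecule in a superposition of valence
states, and the light emitted afterwards records the motion of the electrons.
The photon yield per molecule is very small on the time scale of that motion. It
is therefore natural to work with large, dense samples, in which the emitted
light acts back on the molecules before it escapes.

Dorfman, Bennett, Zhang and Mukamel \cite{DBZM} calculated the gated signal to
lowest order in the emitted field. They found a coherent $N(N-1)$ term, given by
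the Larmor formula, and an incoherent $N$ term, given by transition amplitudes.
A similar separation is known in harmonic generation \cite{HHG}. Cascading
corrections can be added order by order \cite{BM}, but the expansion parameter
grows with density and observation time.

The usual resummation solves the Maxwell--Bloch equations and linearizes the
quantum fluctuations about them. It underlies the theory of superfluorescence
\cite{SF} and recent work on active media \cite{Oue}. Correlation-function and
stochastic methods have been developed for X-ray pumped samples \cite{XSF}. For
organic polaritons, Keeling and co-workers identified the number of modes per
molecule, $M/N$, as the parameter that should control the linearization, and
computed luminescence from single-molecule correlation functions \cite{Keeling}.
These works do not bound the error of the linearization.

Rigorous results cover a narrower regime. Mean-field limits, and in some cases
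Gaussian fluctuations, are known for a fixed number of modes \cite{HL,Mori,CL}.
For bosons coupled to a field continuum, Falconi \emph{et al.} \cite{FLMP}
approximate the state in norm to arbitrary order, in a limit where the number of
fluctuation quanta stays bounded. In an extended sample that number grows with
the volume. The same difficulty arises in the dense Bose gas. There the
linearized dynamics was derived when the cube of the volume is much smaller than
the density \cite{PPS}, the analogue of $M^4\ll N$. Recent results with no
restriction on the volume establish the mean-field dynamics only \cite{Ferretti}.

Here we bound the error of both the coherent and the incoherent signal with no
restriction on the volume. Apart from the number of collective Rabi periods, the
only parameter is $M/N$. The molecules may have arbitrary positions,
orientations, level schemes and degrees of excitation. To our knowledge this is
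the first error bound that resolves the incoherent emission of an extended
sample beyond perturbation theory.

Section II defines the model and the signals. Section III gives the coherent and
incoherent signals together with their error bounds. Section IV applies them to
wave packets and to populations, and shows that the error is of optimal order.
The proofs are in the Appendices.

\section{Coherent vs incoherent signals beyond lowest order}

We set $\hbar=1$. Molecule $\alpha=1,\dots,N$ is fixed at $\mathbf r_\alpha$ and
has any finite number of levels, which may include vibrations and a local
environment. Its Hamiltonian includes the classical preparation pulses. The
molecules are initially uncorrelated and the field is in the vacuum. After each
mixed state is purified with its own ancilla, the initial state is
$\Psi_0=\varphi_1\otimes\dots\otimes\varphi_N\otimes|\mathrm{vac}\rangle$.
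Brackets $\av{\cdot}$ denote averages in $\Psi_0$.

Let $j=(\alpha,\nu)$ label a molecule and a Cartesian direction. In the
interaction picture the coupling is
\begin{equation}\label{eq:H}
H'(t)=\sum_j V_j(t)E_j^\dagger(t)+\mathrm{H.c.},\qquad E_j(t)=a(f_j(t)),
\end{equation}
where $a(f)$ annihilates a photon with wave function $f$ and
$[a(f),a^\dagger(f')]=\av{f,f'}$. The operator $V_j$ acts on molecule $\alpha$.
A dipole scale $\mu$ is absorbed in $f_j$ so that $\|V_j\|\le1$. Taking $V_j$ to
be the lowering part of the dipole gives the rotating-wave coupling of
Ref.~\cite{DBZM}. Taking the full dipole retains the counter-rotating terms.

We assume only that $V_j$ and $f_j$ are piecewise continuous on the observation
interval $[0,\tau]$, and that there
\begin{equation}\label{eq:rates}
\|f_j(t)\|\le g,\qquad
\Big\|\sum_jx_jf_j(t)\Big\|^2\le\Omega^2\sum_j|x_j|^2
\quad\text{for all complex }x_j .
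\end{equation}
Thus $g$ is the single-molecule vacuum Rabi frequency and $\Omega$ the
collective one. Consider free space with all modes up to $\omega_c=ck_c$.
Divide space into cubes of side $\ell$, and suppose that none holds more than
$\varrho\ell^3$ molecules. Appendix \ref{app:rates} shows that we may take
\begin{equation}\label{eq:free}
g^2=\frac{\mu^2\omega_ck_c^3}{6\pi},\qquad
\Omega^2=2\pi(1+k_c\ell)^6\varrho\mu^2\omega_c,\qquad\text{so that}\quad
\frac{g^2}{\Omega^2}\le\frac{k_c^3}{12\pi^2\varrho}.
\end{equation}
Neither rate depends on the size of the sample. Up to a numerical factor,
$g^2/\Omega^2$ is the number of modes per molecule.

Let $\{e_k\}$ be an orthonormal basis of modes and $a_k=a(e_k)$. Let
$\hat a_k(t)$ be the exact Heisenberg operators generated by Eq.~(\ref{eq:H}),
and $\hat a(t)=\sum_ke_k\otimes\hat a_k(t)$. A set of gated signals, labeled by
$l$, has the form
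\begin{equation}\label{eq:S}
S_l=\Big\|\int_0^\tau dt\,G_l(t)\,\hat a(t)\Psi_0\Big\|^2,\qquad
\int_0^\tau dt\,\Big\|\sum_lG_l^\dagger(t)G_l(t)\Big\|^{1/2}\le1 .
\end{equation}
Here $G_l(t)$ maps a photon wave function linearly to the detector output, and
the second relation fixes the units. A point detector with mode function $f_D$,
time gate $F_t$ supported in $[0,\tau]$ and frequency gate $F_f$ \cite{DBZM} has
$l=(\bar t,\bar\omega)$ and
$[G_l(t)y](t')\propto F_f(t'-t,\bar\omega)F_t(t,\bar t)\av{f_D(t),y}$. We also
allow $G_l$ to be concentrated at $t=\tau$. Orthogonal projectors then give the
photon numbers in bins of frequency, direction or temporal mode.

Replacing $\hat a$ by $\av{\hat a}$ in Eq.~(\ref{eq:S}) defines the exact
coherent signal $S_l^{coh}$. The remainder $S_l^{inc}=S_l-S_l^{coh}\ge0$ is the
exact incoherent signal. Both will be expressed through the signal radiated by
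classical dipoles $d_j(t)$,
\begin{equation}\label{eq:Larmor}
L_l[d]=\Big\|\int_0^\tau dt\,G_l(t)\sum_j\int_0^tds\,f_j(s)\,d_j(s)\Big\|^2 .
\end{equation}
This is the gated, retarded form of the Larmor formula.

\section{Light scattering off a dense non-stationary sample}

\subsection{The coherent signal}

The Maxwell--Bloch equations for the classical mode amplitude $z(t)$ and the
molecular propagators $u_\alpha(t)$ are
\begin{equation}\label{eq:MB}
i\dot z=\sum_jP_jf_j,\qquad
i\dot u_\alpha=\sum_\nu\big(\mathcal E_j^*V_j+\mathrm{H.c.}\big)u_\alpha,\qquad
P_j=\av{u_\alpha^\dagger V_ju_\alpha},\qquad \mathcal E_j=\av{f_j,z},
\end{equation}
with $z(0)=0$ and $u_\alpha(0)=1$. Since $|P_j|\le1$, they have a unique
solution on $[0,\tau]$. The dipole fluctuation about this solution is
$D_j(t)=u_\alpha^\dagger V_ju_\alpha-P_j$. With
$p_\alpha=|\varphi_\alpha\rangle\langle\varphi_\alpha|$ and
$q_\alpha=1-p_\alpha$, we measure its size by
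\begin{equation}\label{eq:zeta}
\zeta^2=g^2\sup_t\sum_j\av{D_j^\dagger D_j}\le3Ng^2,\qquad
\kappa=\sup_{j,t}\|q_\alpha D_j\|\le2 .
\end{equation}
Appendix \ref{app:count} proves that
\begin{equation}\label{eq:first}
\sum_l\Big[\Big(\sqrt{S_l^{coh}}-\sqrt{L_l[P]}\Big)^2+S_l^{inc}\Big]
\le\big(4\zeta\tau\,e^{3\kappa\Omega\tau}\big)^2 .
\end{equation}
The Larmor formula therefore survives once the polarization is computed
self-consistently. The quantity $(\zeta\tau)^2$, which is linear in $N$, sets
the scale of the incoherent emission. Equation (\ref{eq:first}) counts that
emission as part of the error and says nothing about its spectrum.

\subsection{The incoherent signal}

We double the index, $J=(j,\pm)$, and set
\begin{equation}
(D_J,F_J)=(D_j,E_j^\dagger)\ \text{ for }J=(j,+),\qquad
(D_J,F_J)=(D_j^\dagger,E_j)\ \text{ for }J=(j,-).
\end{equation}
The response functions of a driven molecule and of the free field are
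\begin{equation}
\chi_{JJ'}(t,s)=i\av{[D_{J'}(s),D_J(t)]},\qquad
\Delta_{JJ'}(t,s)=i[F_{J'}(s),F_J(t)] .
\end{equation}
The first vanishes unless $J$ and $J'$ belong to the same molecule.

Let $\mathcal K$ be the span of the states that differ from $\Psi_0$ either by
one photon, or by one molecule being in a state orthogonal to $\varphi_\alpha$.
For each state $b$ of an orthonormal basis of $\mathcal K$, define the dressed
transition amplitudes $T^b_J$ by the linear Volterra equations
\begin{align}
T^b_J(t)&=\av{b,D_J(t)\Psi_0}
 +\sum_{J'}\int_0^tds\,\chi_{JJ'}(t,s)\,\mathcal F^b_{J'}(s),\notag\\
\mathcal F^b_J(t)&=\av{b,F_J(t)\Psi_0}
 +\sum_{J'}\int_0^tds\,\Delta_{JJ'}(t,s)\,T^b_{J'}(s).\label{eq:T}
\end{align}
We write $T^b$ for the set of components $T^b_{(j,+)}$.

Our main result, proved in Appendices \ref{app:lin} and \ref{app:err}, is the
following. \emph{There is a universal function $K(x)\le\exp(e^{C(1+x)})$, with
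$C$ a numerical constant, such that for every system and every set of gates of
Section II}
\begin{equation}\label{eq:main}
\sum_l\bigg[\Big(\sqrt{S_l^{coh}}-\sqrt{L_l[P]}\Big)^2
+\Big(\sqrt{S_l^{inc}}-\sqrt{\textstyle\sum_bL_l[T^b]}\Big)^2\bigg]
\le\varepsilon^2,\qquad
\varepsilon=K(\Omega\tau)\,(g\tau)(\zeta\tau).
\end{equation}
By the triangle inequality, the total signal obeys
$\sum_l\big(\sqrt{S_l}-\sqrt{L_l[P]+\sum_bL_l[T^b]}\big)^2\le\varepsilon^2$.
Compared with Eq.~(\ref{eq:first}), the amplitude error has gained the factor
$g\tau=(g/\Omega)\,\Omega\tau$, which contains neither $N$ nor the volume.

The sum over $b$ can be done by closure. The only molecular input is then the
two-time correlation function $\av{D_J^\dagger(t)D_{J'}(s)}$ of each molecule in
its classical field, and the ancillas drop out. The terms in which $b$ is a
photon describe vacuum fluctuations converted into light by the driven molecules.

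The signals of Ref.~\cite{DBZM} follow on setting $\mathcal E_j=0$ in
Eq.~(\ref{eq:MB}) and $\chi=0$ in Eq.~(\ref{eq:T}). The $\alpha\ne\beta$ terms
of $L_l[P]$ are their coherent signal. The $\alpha=\beta$ terms combine with
$\sum_bL_l[T^b]$ into the correlation function $\av{V^\dagger(t)V(s)}$, which
gives their fluorescence.

The proof also gives the homodyne statistics. Let
$\hat\Phi_k=\hat a_k(t)+\hat a_k^\dagger(t)$ with $t\le\tau$, and let
$z_k=\av{e_k,z(t)}$. Let $\sigma_k^2$ be the variance of this quadrature in the
linearized theory (Appendix \ref{app:lin}). Then
\begin{equation}\label{eq:gauss}
\sum_k\ \sup_{\lambda\ne0}\ \frac1{\lambda^2}
\Big|\av{e^{i\lambda\hat\Phi_k}}
-e^{2i\lambda\,\mathrm{Re}\,z_k-\lambda^2\sigma_k^2/2}\Big|^2\le\varepsilon^2 .
\end{equation}

\section{Raman wave packets vs dephased populations}

We first consider a weak Raman wave packet, with $t=0$ just after the pulse.
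Each molecule is in a pure state, and its valence manifold radiates only to one
ground state $|0\rangle$. In the Schr\"odinger picture
$V_j=|0\rangle\langle v_j|$, with $v_j\perp|0\rangle$ and $\|v_j\|\le1$. Let
$\eta$ be the largest excited population that any molecule reaches under
Eq.~(\ref{eq:MB}). For its state $\varphi$, with
$q=1-|\varphi\rangle\langle\varphi|$, each of $\|q|0\rangle\|$,
$|\av{v_j,\varphi}|$ and $|P_j|$ is at most $\sqrt\eta$. Hence
$\kappa\le2\sqrt\eta$ and $\zeta^2\le3Ng^2\eta^2$, and the right side of
Eq.~(\ref{eq:first}) is at most
\begin{equation}
48\,N\eta^2(g\tau)^2\,e^{12\sqrt\eta\,\Omega\tau}.
\end{equation}
The incoherent emission is thus quadratic in $\eta$, even after many
reabsorptions. The part of the fluorescence that is linear in $\eta$ is
contained in $L_l[P]$. For this level scheme the Larmor formula remains accurate
over about $\eta^{-1/2}$ collective periods, provided $\eta(g\tau)^2\ll1$.

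In the opposite case the coherence has decayed, leaving two-level molecules with
excited population $\eta$. Then $P=0$ and all emission is incoherent. Place the
molecules on a periodic lattice and couple $V_\alpha=\sigma^-_\alpha$ to $M\le N$
plane waves with distinct lattice momenta and detunings $\delta_k$:
\begin{equation}
f_\alpha(t)=\frac{\Omega}{\sqrt N}\sum_{k=1}^M
e^{i\delta_kt-i\mathbf k\cdot\mathbf r_\alpha}e_k,\qquad
g^2=\Omega^2\frac MN,\qquad\zeta^2=\eta M\Omega^2 .
\end{equation}
The linearized equations decouple in $k$. With
$D_k=N^{-1/2}\sum_\alpha e^{-i\mathbf k\cdot\mathbf r_\alpha}D_\alpha$ they read
$\dot a_k=-i\Omega e^{i\delta_kt}D_k$ and
$\dot D_k=i(2\eta-1)\Omega e^{-i\delta_kt}a_k$. Initially $a_k\Psi_0=0$ and
$\|D_k\Psi_0\|^2=\eta$. The predicted number of photons in mode $k$ is therefore
\begin{equation}\label{eq:pop}
\bar S_k=\eta\Omega^2\frac{\sin^2R_k\tau}{R_k^2},\qquad
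R_k^2=\frac{\delta_k^2}{4}+(1-2\eta)\Omega^2 ,
\end{equation}
and Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:poperr}
\frac1M\sum_k\Big(\sqrt{S_k}-\sqrt{\bar S_k}\Big)^2
\le K^2(\Omega\tau)\,(\Omega\tau)^4\,\eta\,\frac MN .
\end{equation}
Lowest-order theory has $R_k=\delta_k/2$ and a signal proportional to $N$. At
fixed volume $\Omega^2\propto N$. The resonant signal (\ref{eq:pop}) instead
oscillates as a function of $\sqrt N$ for $\eta<1/2$, and grows exponentially in
$\sqrt N$ for $\eta>1/2$. Linear scaling with $N$ thus no longer identifies
fluorescence once $\Omega\tau\gtrsim1$.

The condition $M\ll N$ cannot be dropped. For $M=N$ and $\delta_k=0$, a Fourier
transform turns this model into $N$ independent Jaynes--Cummings systems, so
$S_k=\eta\sin^2\Omega\tau$ exactly. At $\eta=1/2$, Eq.~(\ref{eq:pop}) gives
$\eta(\Omega\tau)^2$, however large $N$ is.

The order of the error in Eq.~(\ref{eq:main}) is also attained. Take one mode
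$a$, constant couplings $f_\alpha=ge_1$, and $N$ two-level systems in the state
$\sigma_x=1$. Let $V=\sigma_z$ for $t<\tau/2$ and $V=\sigma_x$ afterwards, so
that $\Omega=\zeta=g\sqrt N$. Equation (\ref{eq:MB}) gives $u_\alpha=1$ and
$z(\tau)=-iNg\tau/2$. In the exact dynamics the first stage rotates each spin
about the $z$ axis by the angle $g\tau(a+a^\dagger)$. This reduces the mean of
$\sigma_x$ to $e^{-g^2\tau^2/2}$, a value that the second stage conserves. For
photon counting at time $\tau$,
\begin{equation}\label{eq:sharp}
\sqrt{L[P]}-\sqrt{S^{coh}}=\frac{Ng\tau}{2}\big(1-e^{-g^2\tau^2/2}\big)
=\frac{\Omega\tau}{4}\,(g\tau)(\zeta\tau)\,[1+O(g^2\tau^2)].
\end{equation}
Taking $M$ independent copies multiplies both the error and $\zeta$ by $\sqrt M$
and leaves $g$ and $\Omega$ unchanged. Under the assumptions of Section II, only
the function $K$ in $\varepsilon$ can therefore be improved.

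\section{Discussion}

The collective rate matters at ordinary gas densities. Take $\mu=1$ atomic unit,
$\varrho=10^{19}\,\mathrm{cm}^{-3}$ and $\omega_c=12$ eV, which covers the
cysteine valence band of Ref.~\cite{DBZM}. Without the geometric factor,
Eq.~(\ref{eq:free}) gives $1/\Omega\approx12$ fs and $1/g\approx0.9$ ps. The
cooperation length $c/\Omega$ \cite{AC} is a few micrometers. In larger samples,
back-action is expected well within the 120 fs beat period found in
Ref.~\cite{DBZM}. These numbers indicate scales only, since we have not
evaluated the constant $C$.

The result has three limitations. First, $K$ is doubly exponential.
Equation (\ref{eq:main}) is therefore a statement about a bounded number of
collective periods, and does not reach the long-time Markov regime of small
samples. Second, it bounds the error summed over gates, so a gate that collects
a very small share of the light need not have a small relative error. The full
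signal can also lie below its scale: for a broad band, the golden rule gives an
incoherent count smaller than $(\zeta\tau)^2$ by a factor of order
$\omega_c\tau$. The estimated relative error is then
$g\tau(\omega_c\tau)^{1/2}$, which still decreases as $\varrho^{-3/4}$ at fixed
$\Omega\tau$. Third, the model has a frequency cutoff and omits collisions and
short-range Coulomb couplings.

In summary, the description by a polarization and a set of transition amplitudes
remains valid when the emitted light is strongly reabsorbed or amplified. The
polarization must be made self-consistent and the amplitudes must be dressed.
Equations (\ref{eq:MB}) and (\ref{eq:T}) are the familiar mean-field and
linearized equations, written for a general non-stationary sample. The new
results are the size-independent bounds (\ref{eq:main}) and (\ref{eq:gauss}),
which prove the criterion $M\ll N$ for this model, and the optimality of
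Eq.~(\ref{eq:main}).

\appendix

\section{Microscopic evaluation of the coupling rates}\label{app:rates}

In Gaussian units, for $|\mathbf k|\le k_c$ and polarization $\lambda$,
\begin{equation}
f_{\alpha\nu}(t;\mathbf k,\lambda)=\mu\sqrt{\frac{2\pi\omega}{(2\pi)^3}}\,
\epsilon^{(\lambda)}_\nu(\mathbf k)\,e^{i\omega t-i\mathbf k\cdot\mathbf r_\alpha}.
\end{equation}
The angular average of $\sum_\lambda|\epsilon^{(\lambda)}_\nu|^2$ is $2/3$, which
gives $g^2$ in Eq.~(\ref{eq:free}).

For a photon wave function $y$ we have
$\av{f_{\alpha\nu},y}=h_\nu(\mathbf r_\alpha)$, where the vector field $h$
contains only wave vectors $|\mathbf k|\le k_c$ and
$\|h\|_2^2\le2\pi\mu^2\omega_c\|y\|^2$. We use a standard sampling argument. On
an interval of length $\ell$, $\sup|h|\le\ell^{-1}\int|h|+\int|h'|$. Applying
this in each coordinate, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}
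\sup_{\rm cube}|h|\le\ell^{-3/2}\sum_{\gamma\in\{0,1\}^3}\ell^{|\gamma|}
\|\partial^\gamma h\|_{L^2({\rm cube})}.
\end{equation}
Since $\|\partial^\gamma h\|_2\le k_c^{|\gamma|}\|h\|_2$, summing over cubes
yields $\sum_j|\av{f_j,y}|^2\le\varrho(1+k_c\ell)^6\|h\|_2^2\le\Omega^2\|y\|^2$.
This is the adjoint form of the second condition in Eq.~(\ref{eq:rates}).

\section{Counting the fluctuations about the Maxwell--Bloch solution}
\label{app:count}

We remove the classical motion by applying $\prod_\alpha u_\alpha^\dagger$ and
displacing the field by $-z(t)$. By Eq.~(\ref{eq:MB}) the transformed
Hamiltonian is, up to a scalar,
\begin{equation}\label{eq:Hf}
H(t)=\sum_jD_j(t)E_j^\dagger(t)+\mathrm{H.c.}=\sum_JD_J(t)F_J(t).
\end{equation}
Let $U(t,s)$ be its propagator and $\Psi(t)=U(t,0)\Psi_0$. Then
\begin{equation}\label{eq:shift}
\hat a_k(t)\Psi_0=z_k(t)\Psi_0+U^\dagger(t,0)\,a_k\Psi(t).
\end{equation}
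Let $\cN_{ph}$ be the photon number operator. For fixed $N$, $H$ is bounded
relative to $(\cN_{ph}+1)^{1/2}$ and changes $\cN_{ph}$ by one. The Dyson series
for $\Psi(t)$ therefore converges in the graph norm of every power of
$\cN_{ph}$, which justifies the manipulations below.

We adapt the counting method of Pickl \cite{Pickl}. Set
$\cN=\cN_{ph}+\sum_\alpha q_\alpha$ and $n^2(t)=\av{\Psi,\cN\Psi}$. Equation
(\ref{eq:rates}) is equivalent to $\sum_j|f_j\rangle\langle f_j|\le\Omega^2$, so
\begin{equation}\label{eq:En}
\sum_j\|E_j\Psi\|^2\le\Omega^2\av{\Psi,\cN_{ph}\Psi},\qquad
\sum_j\|E_j\Psi\|\,\|q_\alpha\Psi\|\le\tfrac{\sqrt3}{2}\,\Omega n^2 .
\end{equation}
The block $p_\alpha D_jp_\alpha$ vanishes, and $p_\alpha D_jq_\alpha E_j^\dagger$
conserves $\cN$. Using $\|E_j^\dagger\Psi\|\le\|E_j\Psi\|+g$, we find
\begin{align}
\Big|\frac{dn^2}{dt}\Big|
&\le2\sum_j\big|\av{\Psi,(2q_\alpha D_jp_\alpha+q_\alpha D_jq_\alpha)
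E_j^\dagger\Psi}\big|\notag\\
&\le2\sum_j\|q_\alpha\Psi\|\big(3\kappa\|E_j\Psi\|+2g\|D_j\varphi_\alpha\|\big)
\le3\sqrt3\,\kappa\Omega n^2+4\sqrt3\,\zeta n .
\end{align}
Since $n(0)=0$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:n}
n(t)\le4\zeta t\,e^{3\kappa\Omega t}.
\end{equation}

The last term of Eq.~(\ref{eq:shift}), collected over $k$, has norm at most
$n(t)$. By the normalization in Eq.~(\ref{eq:S}), its image under all the gates
together has norm at most $\sup_tn(t)$. The component of the gated vector along
$\Psi_0$ gives $S_l^{coh}$, and the orthogonal component gives $S_l^{inc}$. The
reverse triangle inequality for each component and each $l$ proves
Eq.~(\ref{eq:first}).

\section{Superoperator representation of the linearized dynamics}\label{app:lin}

Since $\Omega$ is only an upper bound, we may replace it by
$\max(\Omega,1/\tau)$. We then choose the time unit so that $\Omega=1$. It now
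suffices to prove Eqs.~(\ref{eq:main}) and (\ref{eq:gauss}) with
$\varepsilon=K(\tau)g\zeta$. We write $x\lesssim y$ for $x\le Ce^{C\tau}y$, where
$C$ denotes numerical constants. In particular $n\lesssim\zeta$.

Let $\mathcal A$ be the space of operators
\begin{equation}
A=a(y)+a^\dagger(y')+\sum_\alpha O_\alpha,\qquad\av{O_\alpha}=0,
\end{equation}
where $O_\alpha$ acts on molecule $\alpha$ and its ancilla. We call
$\{O_\alpha\}$ the molecular part of $A$. Note that $A\Psi_0\in\mathcal K$ and
that $[F_J,A]$ is a number. With $B^\circ=B-\av B$ we have exactly
$i[H,A]=\cL A+\cR A$, where
\begin{equation}\label{eq:LR}
\cL A=i\sum_J\big(\av{[F_J,A]}D_J+\av{[D_J,A]}F_J\big),\qquad
\cR A=i\sum_J[D_J,O_\alpha]^\circ F_J .
\end{equation}
The superoperator $\cL$ maps $\mathcal A$ to itself and commutes with Hermitian
conjugation. We call $A(s)$ a \emph{solution} if $\dot A=-\cL(s)A$.
Differentiating $U(t,s)A(s)\Psi(s)$ in $s$ gives, for every solution,
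\begin{equation}\label{eq:Duhamel}
A(t)\Psi(t)-U(t,0)A(0)\Psi_0=\int_0^tds\,U(t,s)\,[\cR(s)A(s)]\Psi(s).
\end{equation}

Let $\Lambda(t)$ map the value of a solution at time $t$ to its value at time
$0$. Then $\dot\Lambda=\Lambda\cL$, so
$\Lambda(t)A=A+\int_0^tds\,\Lambda(s)\cL(s)A$. Choosing $A=D_J(t)$ and $A=F_J(t)$
shows that $\av{b,[\Lambda(t)D_J(t)]\Psi_0}$ and
$\av{b,[\Lambda(t)F_J(t)]\Psi_0}$ are the unique solution of Eq.~(\ref{eq:T}).
Choosing $A=a_k$ gives
\begin{equation}\label{eq:alin}
[\Lambda(t)a_k]\Psi_0=-i\sum_b\sum_j\int_0^tds\,\av{e_k,f_j(s)}\,
T^b_{(j,+)}(s)\;b .
\end{equation}
The variance in Eq.~(\ref{eq:gauss}) is
$\sigma_k^2=\|[\Lambda(t)(a_k+a_k^\dagger)]\Psi_0\|^2$.

We use the seminorm $|A|^2=\|A\Psi_0\|^2+\|A^\dagger\Psi_0\|^2$. It satisfies
\begin{equation}\label{eq:basic}
|\av{[B,A]}|\le|A||B|,\qquad|F_J|\le g,\qquad
\Big|\sum_Jx_JF_J\Big|\le\|x\|,\qquad\Big|\sum_Jx_JD_J\Big|\le C\|x\|,
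\end{equation}
where $\|x\|$ is the Euclidean norm. The first relation follows from
$\av{[B,A]}=\av{B^\dagger\Psi_0,A\Psi_0}-\av{A^\dagger\Psi_0,B\Psi_0}$, and the
next two from Eq.~(\ref{eq:rates}). The last holds because different molecules
give orthogonal vectors.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $A,B$ be solutions and
$s,s_0\in[0,\tau]$. (a) $|A(s)|\lesssim|A(s_0)|$. (b) $\av{[A(s),B(s)]}$ is
constant. (c) If $A(s_0)\Psi_0=0$, then $A(s)\Psi_0=YA^\dagger(s_0)\Psi_0$, where
$Y=Y(s,s_0)$ is an antilinear map on $\mathcal K$, independent of $A$, with
Hilbert--Schmidt norm $\|Y\|_{HS}\lesssim\zeta$.}

\emph{Proof.} Equation (\ref{eq:basic}) gives $|\cL A|\le C|A|$, and (a) follows.
By Eq.~(\ref{eq:LR}), $\av{[\cL A,B]}$ is symmetric in $A$ and $B$. Hence
$\av{[\cL A,B]}+\av{[A,\cL B]}=0$, which gives (b).

For (c), put $v=A\Psi_0$ and $w=A^\dagger\Psi_0$. Then $\dot v=-L_1v-L_2w$ and
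$\dot w=-L_1w-L_2v$, where $L_1$ is linear, $L_2$ is antilinear, and both have
norm at most $C$. Because $E_j\Psi_0=0$,
\begin{equation}
L_2w=-i\sum_j\big(\av{w,E_j^\dagger\Psi_0}D_j\Psi_0
+\av{w,D_j\Psi_0}E_j^\dagger\Psi_0\big),\qquad
\|L_2\|_{HS}\le2\Big\|\sum_jD_j\Psi_0\otimes f_j\Big\|\le2\sqrt3\,\zeta .
\end{equation}
Thus $v(s)=Xv(s_0)+Yw(s_0)$, where $\dot X=-L_1X-L_2Y$ and $\dot Y=-L_1Y-L_2X$,
with $X=1$ and $Y=0$ at $s_0$. Gr\"onwall's inequality gives first
$\|X\|\lesssim1$ and then, from the equation for $Y$,
$\|Y\|_{HS}\lesssim\zeta$. $\square$

\section{Microscopic derivation of the error bound}\label{app:err}

The remainder $\cR$ describes saturation. We shall control it by the single
quantity
\begin{equation}
m^2(t)=\sum_j\|q_\alpha E_j(t)\Psi(t)\|^2 ,
\end{equation}
which measures how often a fluctuation photon meets a molecule that has already
left its mean-field state. Equations (\ref{eq:En}) and (\ref{eq:n}) give only
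$m\lesssim\zeta$. The task is to gain a factor $g$.

\subsection{The sum over molecules}

Consider arrays $c_{k\alpha}B_\alpha$, where $c$ is a finite complex matrix and
$B_\alpha$ acts on molecule $\alpha$, such that
\begin{equation}\label{eq:array}
\|c\|\lesssim1,\qquad\sum_k|c_{k\alpha}|^2\lesssim g^2,\qquad
\|B_\alpha\|\lesssim1,\qquad\av{B_\alpha}=0 .
\end{equation}
Here $\|c\|$ is the operator norm. The \emph{weight} of the array is
$W=\sum_{k,\alpha}|c_{k\alpha}|^2\|B_\alpha\varphi_\alpha\|^2$.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $\nu$. Let
$F_\alpha=E_{\alpha\nu}^\dagger$ for all $\alpha$ (case $\theta=1$), or
$F_\alpha=E_{\alpha\nu}$ for all $\alpha$ (case $\theta=0$). If
Eq.~(\ref{eq:array}) holds, then at every time}
\begin{equation}
\sum_k\Big\|\sum_\alpha c_{k\alpha}B_\alpha F_\alpha\Psi\Big\|^2
\lesssim m^2+g^2\zeta^2+\theta g^2W .
\end{equation}

\emph{Proof.} Field and molecular operators commute, so
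$\|q_\alpha E_j^\dagger\Psi\|^2
=\|q_\alpha E_j\Psi\|^2+\|f_j\|^2\|q_\alpha\Psi\|^2$. Hence
\begin{equation}\label{eq:qF}
\sum_\alpha\big(\|q_\alpha F_\alpha\Psi\|^2
+\|q_\alpha F_\alpha^\dagger\Psi\|^2\big)\le2m^2+g^2n^2\lesssim m^2+g^2\zeta^2 .
\end{equation}
Since $\av{B_\alpha}=0$, we have $B_\alpha=B_\alpha q_\alpha+Q_\alpha^\dagger$
with $Q_\alpha^\dagger=q_\alpha B_\alpha p_\alpha$. The contribution of
$B_\alpha q_\alpha$ is bounded by $\|c\|\lesssim1$ and Eq.~(\ref{eq:qF}).

For the contribution of $Q_\alpha^\dagger$, put $\Gamma=c^\dagger c$. Operators
on different molecules commute, so
\begin{align}
\sum_k\Big\|\sum_\alpha c_{k\alpha}Q_\alpha^\dagger F_\alpha\Psi\Big\|^2
={}&\sum_\alpha\Gamma_{\alpha\alpha}\|Q_\alpha^\dagger F_\alpha\Psi\|^2
+\sum_{\alpha\ne\beta}\Gamma_{\alpha\beta}
\av{Q_\beta F_\beta^\dagger\Psi,Q_\alpha F_\alpha^\dagger\Psi}\notag\\
&+\sum_{\alpha\ne\beta}\Gamma_{\alpha\beta}[F_\alpha^\dagger,F_\beta]
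\av{Q_\beta\Psi,Q_\alpha\Psi}.
\end{align}
In the first sum, $\|Q_\alpha\|=\|B_\alpha\varphi_\alpha\|$ and
$\|F_\alpha\Psi\|^2\le\|E_{\alpha\nu}\Psi\|^2+\theta g^2$. By Eq.~(\ref{eq:En})
this sum is $\lesssim g^2n^2+\theta g^2W$.

Removing the diagonal of a positive matrix does not increase its norm. As
$Q_\alpha=Q_\alpha q_\alpha$, the second sum is bounded by $\|\Gamma\|\lesssim1$
and Eq.~(\ref{eq:qF}).

In the third sum, $[F_\alpha^\dagger,F_\beta]$ is, up to an overall sign, a
positive matrix $\Sigma_{\alpha\beta}$ with $\Sigma_{\alpha\alpha}\le g^2$. The
entrywise product $\odot$ of positive matrices is positive (Schur's theorem).
Therefore
$0\le\Gamma\odot\Sigma\le\|\Gamma\|\,\mathrm{diag}\,\Sigma\lesssim g^2$, and this
sum is $\lesssim g^2n^2$ in modulus. $\square$

\subsection{Families of solutions}

Call an array of molecular operators $O_{k\alpha}$ \emph{admissible} if it is a
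sum or integral, of total mass $\lesssim1$, of arrays that satisfy
Eq.~(\ref{eq:array}) and $W\lesssim\zeta^2$. Call a finite family
$A_k\in\mathcal A$ \emph{regular} if $|\sum_kx_kA_k|\lesssim\|x\|$. By
Lemma 1(a), a family of solutions that is regular at one time is regular at all
times. Its molecular part obeys
\begin{equation}\label{eq:O}
\dot O_{k\alpha}(s)=-\sum_{J\in\alpha}c_{kJ}(s)D_J(s),\qquad
c_{kJ}=i[F_J,A_k],
\end{equation}
where the sum covers the six indices $(\nu,\pm)$ of molecule $\alpha$. Equation
(\ref{eq:basic}) gives $|\sum_{k,J}x_kc_{kJ}y_J|\lesssim\|x\|\|y\|$ and
$|\sum_kx_kc_{kJ}|\lesssim g\|x\|$. Each of the six arrays in Eq.~(\ref{eq:O})
therefore satisfies Eq.~(\ref{eq:array}).

\medskip\noindent\textbf{Lemma 3.} \emph{Let $A_k(s)$ be a regular family of
solutions. Suppose that at some time $s_0$ its molecular part is admissible and
$A_k(s_0)\Psi_0=0$ for all $k$. Then for $t\le\tau$}
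\begin{equation}\label{eq:I}
\Big(\sum_k\|A_k(t)\Psi(t)-U(t,0)A_k(0)\Psi_0\|^2\Big)^{1/2}
\lesssim I(t)\equiv g\zeta+\int_0^tm(s)\,ds .
\end{equation}

\emph{Proof.} The vectors $A_k^\dagger(s_0)\Psi_0$ are the columns of an operator
of norm $\lesssim1$. Lemma 1(c) then gives
$\sum_k\|A_k(s)\Psi_0\|^2\lesssim\zeta^2$ for all $s$.

We next bound the weights in Eq.~(\ref{eq:O}). For $J=(j,+)$,
$W\lesssim g^2\sum_j\|D_j\varphi_\alpha\|^2\le\zeta^2$. For $J=(j,-)$ we have
$c_{kJ}=i\av{E_j^\dagger\Psi_0,A_k\Psi_0}$, so Eq.~(\ref{eq:rates}) gives
$W\lesssim\sum_k\|A_k\Psi_0\|^2\lesssim\zeta^2$. The molecular part is thus
admissible at all times.

By Eq.~(\ref{eq:LR}), each constituent array $c_{k\alpha}B_\alpha$ contributes
six terms of the form treated in Lemma 2 to $\cR A_k$, with $B_\alpha$ replaced
by $B'_\alpha=i[D_J,B_\alpha]^\circ$. Equation (\ref{eq:array}) still holds. The
weight matters only when $F_J=E_j^\dagger$. In that case $D_J=D_j$ and
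\begin{equation}
\|B'_\alpha\varphi_\alpha\|\le2\|B_\alpha\varphi_\alpha\|
+\|B_\alpha\|\,\|D_j\varphi_\alpha\|,
\end{equation}
so the new weight is again $\lesssim\zeta^2$. Lemma 2 and the triangle
inequality give $(\sum_k\|[\cR A_k]\Psi\|^2)^{1/2}\lesssim m+g\zeta$. Inserting
this in Eq.~(\ref{eq:Duhamel}) completes the proof. $\square$

\subsection{Closing the estimate}

Fix $t$ and a regular family of Hermitian operators $\Phi_k$ that are linear in
the field and have no molecular part. We split each into an operator that nearly
annihilates $\Psi(t)$ and its adjoint. Let $A_k(s)$ be the Hermitian solution
with $A_k(t)=\Phi_k$, and write
$A_k(0)=a(y_k)+a^\dagger(y_k)+\sum_\alpha O_{k\alpha}$. Let $Z_k(s)$ be the
solution with
\begin{equation}
Z_k(0)=a(y_k)+\sum_\alpha\big(p_\alpha+\tfrac12q_\alpha\big)O_{k\alpha}q_\alpha .
\end{equation}
Then $Z_k(0)\Psi_0=0$ and $Z_k(0)+Z_k^\dagger(0)=A_k(0)$. It follows that
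$Z_k^\dagger(0)\Psi_0=A_k(0)\Psi_0$. The family $Z_k$ is therefore regular, and
$|Z_k(s)|\lesssim|\Phi_k|$.

Integrating Eq.~(\ref{eq:O}) for $A_k$ from $t$ to $0$ shows that the molecular
part of $Z_k(0)$ is an integral of arrays with
$B_\alpha=(p_\alpha+\frac12q_\alpha)D_Jq_\alpha$. These satisfy
Eq.~(\ref{eq:array}) and have weight zero, so Lemma 3 applies with $s_0=0$.
Writing $Z_k=Z_k(t)$, we obtain
\begin{equation}\label{eq:Z}
\Phi_k=Z_k+Z_k^\dagger,\qquad\sum_k\|Z_k\Psi(t)\|^2\lesssim I^2(t).
\end{equation}

Now let $\Phi_k$ run over the local quadratures $E_j+E_j^\dagger$ and
$-i(E_j-E_j^\dagger)$ at time $t$. There are six per molecule. They form a
regular family with $|\Phi_k|\le\sqrt2\,g$. Let $\alpha$ be the molecule to which
$k$ belongs, and set $x_k=\|q_\alpha\Phi_k\Psi\|$, so that $m^2\le\sum_kx_k^2$.
Suppressing indices, Eq.~(\ref{eq:Z}) gives
\begin{equation}\label{eq:x}
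x^2=\av{q\Phi\Psi,(Z+Z^\dagger)\Psi}
=2\,\mathrm{Re}\av{q\Phi\Psi,Z\Psi}
+\av{[Z,q]\Phi\Psi,\Psi}+\av{q[Z,\Phi]\Psi,\Psi}.
\end{equation}
The commutator $[Z,\Phi]$ is a number of modulus at most $|Z||\Phi|\lesssim g^2$.

Let $O$ be the molecular part of $Z$ on molecule $\alpha$. It is anti-Hermitian,
because $Z+Z^\dagger$ has no molecular part. Both terms of $[Z,q]=pOq-qOp$ thus
have norm $w=\|O\varphi_\alpha\|=\|q_\alpha Z\Psi_0\|$. As $\Phi$ commutes with
them and each contains a factor $q$, each contributes at most $wx$ to
Eq.~(\ref{eq:x}). Hence $x^2\lesssim x(\|Z\Psi\|+w)+g^2\|q\Psi\|^2$, that is,
\begin{equation}\label{eq:x2}
x_k\lesssim\|Z_k\Psi\|+w_k+g\|q_\alpha\Psi\| .
\end{equation}
By Lemma 1(c), with $Y=Y(t,0)$,
$w_k=\|q_\alpha YZ_k^\dagger(0)\Psi_0\|\lesssim g\|q_\alpha Y\|_{HS}$. The
$q_\alpha$ are mutually orthogonal projectors on $\mathcal K$, so
$\sum_kw_k^2\lesssim g^2\|Y\|_{HS}^2\lesssim g^2\zeta^2$.

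Squaring Eq.~(\ref{eq:x2}), summing over $k$, and using Eq.~(\ref{eq:Z}) and
$n\lesssim\zeta$ gives the closed inequality
\begin{equation}
m(t)\lesssim g\zeta+\int_0^tm(s)\,ds .
\end{equation}
Gr\"onwall's inequality now yields
\begin{equation}\label{eq:Ifinal}
I(\tau)\le g\zeta\exp\big(C\tau e^{C\tau}\big).
\end{equation}

\subsection{Signals and statistics}

Apply Lemma 3 to the solutions with $A_k(t)=a_k$, taking $s_0=t$. This family is
regular, and at time $t$ it annihilates $\Psi_0$ and has no molecular part. The
bound does not depend on the number of modes included, so it extends to the full
basis. Equations (\ref{eq:shift}), (\ref{eq:MB}), (\ref{eq:alin}) and
(\ref{eq:Ifinal}) give
\begin{equation}
\hat a(t)\Psi_0=-i\sum_j\int_0^tds\,f_j(s)\otimes
\Big[P_j(s)\Psi_0+\sum_bT^b_{(j,+)}(s)\,b\Big]+r(t),\qquad
\|r(t)\|\le K(\tau)\,g\zeta .
\end{equation}
The states $\Psi_0$ and $b$ are orthonormal. Applying the gates and projecting
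as at the end of Appendix \ref{app:count} proves Eq.~(\ref{eq:main}).

For Eq.~(\ref{eq:gauss}) we use the characteristic-function form of Stein's
method \cite{Tikh}. Apply Eq.~(\ref{eq:Z}) to $\Phi_k=a_k+a_k^\dagger$. The
commutator $[\Phi_k,Z_k^\dagger]$ is a number, equal to $\av{[Z_k,Z_k^\dagger]}$.
By Lemma 1(b) it can be evaluated at time $0$, where it equals $\sigma_k^2$. Put
$\phi_k(\lambda)=\av{\Psi,e^{i\lambda\Phi_k}\Psi}$. Moving $Z_k^\dagger$ to the
left in the derivative gives
$|\phi_k'+\lambda\sigma_k^2\phi_k|\le2\|Z_k\Psi\|$. Integrating from
$\phi_k(0)=1$,
\begin{equation}
\big|\phi_k(\lambda)-e^{-\lambda^2\sigma_k^2/2}\big|\le2|\lambda|\,\|Z_k\Psi\| .
\end{equation}
Restoring the displacement $z$ and summing with Eqs.~(\ref{eq:Z}) and
(\ref{eq:Ifinal}) proves Eq.~(\ref{eq:gauss}).

\end{document}
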